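\documentclass[a4paper,11pt]{amsart}

\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\newenvironment{enum-a}{\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enum-i}{\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enum-1}{\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]}{\end{enumerate}}

\newcommand{\NCR}{\mathrm{NCR}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathsf{N}}
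\newcommand{\Univ}{\mathsf{U}}
\newcommand{\HF}{\mathbb{HF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Cantor}{{}^\omega 2}
\newcommand{\conc}{{}^\frown}
\newcommand{\res}{{\upharpoonright}}

\title[Never continuously random reals]{Never continuously random reals, infinite games and inner models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reals that are not random for any continuous measure. Carl and Schlicht asked for a description of these reals when the tests are given by infinite time Turing machines (ITTMs). We show that the answer involves large cardinals. If $0^\sharp$ exists, then it is such a real. Assuming a Woodin cardinal with a measurable cardinal above, the Turing ideal generated by these reals is the set of reals of a countable mouse, and it contains all reals of an inner model with a strong cardinal.

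This is derived from a theorem that applies, under determinacy, to every scaled Spector pointclass $\Gamma$ that is closed under the measure quantifier. A real is computable from a never continuously $\Gamma$-random real if and only if it is definable by $\Gamma$-games from a countable ordinal. The main tool is a refinement of the third periodicity theorem, in which a winning strategy can be certified against each of its rivals.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Whether a real counts as random depends on a class of tests and on a measure. Reimann and Slaman let the measure vary and asked which reals are random for \emph{some} continuous, i.e.\ atomless, measure. The exceptions are called \emph{never continuously random}, and $\NCR$ denotes the set of these reals. For Martin-L\"of randomness, all of them are hyperarithmetic \cite{RS15}. For $n$-randomness there are still only countably many, but a proof of this for all $n$ needs infinitely many iterates of the power set \cite{RS22}.

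In higher randomness, the first two projective levels have been analyzed. For $\Pi^1_1$-randomness \cite{HN}, Chong and Yu \cite{CY} showed that $\NCR$ is the largest thin $\Pi^1_1$ set $\{x\mid x\in L_{\omega_1^x}\}$. In particular, it is contained in $L$. For randomness over $L$, which corresponds to $\Sigma^1_2$ tests, Yu and Zhu \cite{YZ} showed from projective determinacy that $\NCR$ is a cofinal subset of $Q_3$. This is the set of reals of $M_1$, the minimal iterable inner model with a Woodin cardinal \cite{KMS,St95}.

The sets that are semidecidable by infinite time Turing machines \cite{HL} lie between these two levels. Carl and Schlicht \cite{CS} developed the associated notion of ITTM-randomness and showed in $\ZFC$ that it behaves much like $\Pi^1_1$-randomness. They asked for a concrete description of $\NCR$ for this notion \cite[Section 5]{CS}. Several of their other questions were settled in \cite{AM}. For this one, the analogy with $\Pi^1_1$ turns out to be misleading.

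\begin{thm}(Theorem \ref{sharp})
If $0^\sharp$ exists, then it is not ITTM-random for any continuous measure.
\end{thm}

The set $\NCR$ is not closed downwards under Turing reducibility. For instance, $0^\sharp$ computes reals that are ITTM-random for the Lebesgue measure. As in \cite{YZ}, we therefore describe the class in which $\NCR$ is cofinal.

Our main result does this for all \emph{suitable} pointclasses (Definition \ref{suitable}). These include the ITTM-semidecidable sets and, under projective determinacy, $\Pi^1_{2n+1}$ and $\Sigma^1_{2n+2}$ for all $n$. By a \emph{tournament} we mean an asymmetric, not necessarily total, binary relation $R$ on the reals. We say that $s$ \emph{beats} $t$ if $(s,t)\in R$.

\begin{thm}(Theorem \ref{main})\label{intro main}
Suppose that $\Gamma$ is a suitable pointclass and that all games with payoff in $\boldsymbol{\Gamma}$ are determined. The following are equivalent for a real $x$.
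\begin{enum-a}
\item $x$ is Turing computable from a never continuously $\Gamma$-random real.
\item $x$ is Turing computable from a real that beats all but countably many reals in some tournament in $\Gamma$.
\item $x$ is definable by $\Gamma$-games from a countable ordinal.
\end{enum-a}
Moreover, there are only countably many such reals, and they are exactly the reals of an inner model of $\ZFC$.
\end{thm}

Thus the classes $L$ and $Q_3$ in the results above are instances of one phenomenon: they are obtained by applying the game quantifier to the class of tests. The theorem also determines the answer at all higher levels of the sequence $\Pi^1_1,\Sigma^1_2,\Pi^1_3,\dots$ (Corollary \ref{projective}). For infinite time Turing machines, we locate the answer in the hierarchy of mice.

\begin{thm}(Corollary \ref{strong}, Theorems \ref{determinacy} and \ref{mouse})
Suppose that there is a Woodin cardinal with a measurable cardinal above it. Let $\I$ be the set of reals that are Turing computable from a never continuously ITTM-random real.
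\begin{enum-1}
\item $\I$ is the set of reals of a countable initial segment of $M_1$. All its elements are $\Delta^1_3$.
\item $\I$ is the set of reals of an inner model in which all ITTM-decidable games are determined, but some ITTM-semidecidable game is not.
\item $\I$ is closed under sharps and contains all reals of some inner model with a strong cardinal.
\end{enum-1}
\end{thm}

We do not determine the exact large cardinal property at which this initial segment of $M_1$ ends.

Nonrandomness is obtained in \cite{RS22,YZ} from fine structural master codes. No such codes are given in advance for an arbitrary pointclass, and we construct them from games. Moschovakis' third periodicity theorem \cite[6E]{Mo} produces a winning strategy by comparing moves in auxiliary games. We iterate this construction, so that the strategy also contains canonical strategies for the auxiliary games, for their auxiliary games, and so on. The resulting object can be played against any rival and wins the comparison. By Fubini's theorem, it cannot be random. A second game then allows us to list all of $\NCR$ by a transfinite sequence of such objects.

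We also use the following known ideas: largest null sets \cite{Ke73}, the unfolded perfect set game \cite{Ke77}, Kechris' game formula \cite{Ke78} and Kunen's comparison of measures \cite{Ku}. Condition (c) above is modelled on $Q$-theory \cite{KMS}. The connection with $M_1$ rests on Steel's $\Sigma^1_3$-correctness theorem \cite{St96}, and the strong cardinal is obtained from a theorem of Welch \cite{We11}. We work in $\ZFC$ and assume familiarity with effective descriptive set theory \cite{Mo} and admissible sets \cite{Ba}. Fine structural inner models are needed only in Section \ref{subsection mouse}.

In Section \ref{section measures}, we relate continuous measures to games and tournaments. Section \ref{section strategies} contains the construction of certified strategies. In Section \ref{section codes}, we build the master codes and prove Theorem \ref{intro main}. The applications to infinite time Turing machines follow in Section \ref{section ITTM}.

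\section{Randomness for continuous measures}\label{section measures}

In this section, we fix the pointclasses under consideration and prove an upper bound and a sufficient condition for membership in $\NCR$. Determinacy is not assumed here.

A \emph{real} is an element of $\Cantor$, and other countable objects are coded by reals in the usual ways. A \emph{measure} is a Borel probability measure on $\Cantor$. A \emph{code} for a measure provides arbitrarily precise rational approximations to its values on basic open sets. A real \emph{computes} a measure if it Turing computes a code for it. Being a code for a continuous measure is an arithmetical property.

\subsection{Suitable pointclasses}

We use Spector pointclasses in the sense of \cite[4C]{Mo}. Such a class $\Gamma$ contains $\Pi^1_1$ and is closed under finite unions, finite intersections and number quantifiers. It has universal sets satisfying the $s$-$m$-$n$ theorem. It is also closed under substitution of functions that are uniformly hyperarithmetic on a $\Pi^1_1$ domain. We write $\Gamma(z)$ for the relativization to a real $z$ and $\boldsymbol{\Gamma}$ for the union of these classes.

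For a norm $\varphi\colon A\to\mathrm{Ord}$, we write $x\leq_\varphi y$ if $x\in A$ and either $y\notin A$ or $\varphi(x)\leq\varphi(y)$. The relation $<_\varphi$ is defined in the same way. A \emph{$\Gamma$-semiscale} on $A$ is a sequence of norms $\varphi_n$ on $A$ with two properties. First, $\leq_{\varphi_n}$ and $<_{\varphi_n}$ are in $\Gamma$, uniformly in $n$. Second, if $x_k\in A$ converges to $x$ and $\langle\varphi_n(x_k)\mid k\in\omega\rangle$ is eventually constant for each $n$, then $x\in A$. Every $\Gamma$-scale is a $\Gamma$-semiscale.

\begin{definition}\label{suitable}
A Spector pointclass $\Gamma$ is \emph{suitable} if the following hold for all $A\in\Gamma$.
\begin{enum-a}
\item $A$ has a $\Gamma$-semiscale.
\item $A$ is universally measurable.
\item The set of $x$ such that the section $A_x$ has Lebesgue measure $1$ is in $\Gamma$.
\end{enum-a}
\end{definition}

Every measure is the image of the Lebesgue measure under a map that is uniformly arithmetical in a code for it. Hence (c) extends to arbitrary measures, uniformly in their codes. Under projective determinacy, $\Pi^1_{2n+1}$ and $\Sigma^1_{2n+2}$ are suitable by \cite[6C]{Mo} and \cite{Ke73}.

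We recall some facts about ITTMs (see \cite{HL,We09} and \cite[Section 3.1]{CS}). The supremum $\lambda^x$ of the halting times with oracle $x$ is a limit of $x$-admissible ordinals, and every element of $L_{\lambda^x}[x]$ has a code that is writable from $x$. A set $A$ is semidecidable if and only if there is a $\Sigma_1$-formula that holds of $x$ in $L_{\lambda^x}[x]$ exactly when $x\in A$. These sets form a Spector pointclass and are absolutely $\Delta^1_2$.

\begin{lemma}\label{ITTM suitable}
The class of ITTM-semidecidable sets is suitable.
\end{lemma}
\begin{proof}
Absolutely $\Delta^1_2$ sets are universally measurable. Carl and Schlicht show that for semidecidable $A$, the set of $x$ such that $A_x$ has Lebesgue measure greater than $q$ is semidecidable, uniformly in $q\in\mathbb{Q}$ (see their proof of van Lambalgen's theorem in \cite[Section 4.1]{CS}). Intersecting over all $q<1$ gives (c).

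For (a), suppose that $A$ is the halting set of a program. For $x\in A$, let $\eta_x>\omega$ be the least limit ordinal such that $L_{\eta_x}[x]$ contains the halting computation on $x$. We enumerate the formulas with one free variable and a constant for $x$. Let $v_n(x)=0$ if the $n$th formula has no solution in $L_{\eta_x}[x]$. Otherwise, let $v_n(x)$ be the successor of the rank of its canonically least solution. Let $\varphi_n(x)=(\eta_x,v_n(x))$, ordered lexicographically. From $x\in A$, a machine can write a code for $\eta_x$ and then build $L_\eta[y]$ for $\eta\leq\eta_x$ and any given $y$. Hence $\leq_{\varphi_n}$ and $<_{\varphi_n}$ are uniformly semidecidable.

Suppose that $x_k\to x$ and that all norms are eventually constant on this sequence. Then the theories of the structures $L_{\eta_{x_k}}[x_k]$ converge to a complete theory. This has a model in which each element is the least solution of some formula. Mapping the least solution of the $n$th formula to the eventual value of $v_n(x_k)$ is strictly increasing with respect to membership, so the model is well-founded. Its transitive collapse interprets the constant as $x$ and contains a halting computation on $x$. Hence $x\in A$.
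\end{proof}

\subsection{A uniform test}

From now on, $\Gamma$ is a suitable pointclass.

\begin{definition}
A real $y$ is \emph{$\Gamma$-random for $\mu$} if there is a real $z$ computing $\mu$ such that $y$ avoids all $\mu$-null sets in $\Gamma(z)$. We write $\NCR$ for the set of reals that are not $\Gamma$-random for any continuous measure, and $\I$ for the set of reals that are Turing computable from an element of $\NCR$.
\end{definition}

\begin{lemma}\label{fubini}
Suppose that $R$ is a universally measurable tournament and $\mu$ is a measure. Then the set $B$ of reals that beat $\mu$-almost all reals is $\mu$-null.
\end{lemma}
\begin{proof}
By Fubini's theorem, $B$ is measurable and $R\cap B^2$ has product measure $\mu(B)^2$. Its mirror image is a disjoint subset of $B^2$ of the same measure. Hence $2\mu(B)^2\leq\mu(B)^2$.
\end{proof}

\begin{lemma}\label{test}
There is a relation $\N\in\Gamma$ with the following properties.
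\begin{enum-1}
\item $y\in\NCR$ if and only if $\N(z,y)$ holds for all reals $z$.
\item If $F\colon\Cantor\to\Cantor$ is total, injective and Turing computable from $z$, then $\N(z,F(r))$ fails for some $r$.
\end{enum-1}
\end{lemma}
\begin{proof}
Fix a universal $\Gamma$ subset of $\omega\times\Cantor\times\Cantor$ and a $\Gamma$-norm $\varphi$ on it. Let $\N(z,y)$ state that for every continuous measure $\mu$ computed by $z$, there is some $e$ such that $(e,z,y)<_\varphi(e,z,t)$ for $\mu$-almost all $t$. The quantifier over $\mu$ ranges over Turing programs, so $\N\in\Gamma$.

Suppose that $z$ computes a continuous measure $\mu$. By Lemma \ref{fubini}, the section $\N_z$ is contained in a countable union of $\mu$-null sets, so it is a $\mu$-null set in $\Gamma(z)$. Conversely, if $y$ lies in the $\Gamma(z)$ set with index $e$ and this set is $\mu$-null, then $(e,z,y)<_\varphi(e,z,t)$ for $\mu$-almost all $t$. These two observations prove (1).

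For (2), the image of the Lebesgue measure under $F$ is continuous and computed by $z$. Hence $\N_z$ is null for this measure.
\end{proof}

The \emph{splitting game} starts with the empty binary string. In round $k$, the \emph{proposer} offers two incompatible extensions of the current string. The \emph{chooser} selects one as the new current string and plays a bit $z(k)$. Let $y$ be the union of the selected strings. The proposer wins if $\N(z,y)$ holds.

\begin{lemma}\label{splitting}
The proposer has no winning strategy in the splitting game. Any winning strategy for the chooser computes every element of $\NCR$. In particular, $\NCR$ is countable if the game is determined.
\end{lemma}
\begin{proof}
Suppose that $z$ codes a strategy for the proposer. Let $F(r)$ be the outcome when the chooser plays $z$ and selects strings according to the bits of $r$. By Lemma \ref{test}(2), the chooser wins one of these runs.

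Now suppose that $\rho$ is a winning strategy for the chooser and $y\in\NCR$. Consider the positions after complete rounds that follow $\rho$ and whose current string is an initial segment of $y$. One of them cannot be extended by a round to another such position. Otherwise there would be a run following $\rho$ with outcome $y$, which the proposer wins by Lemma \ref{test}(1). At this position, suppose that $q\subseteq y$ extends the current string and that the proposer offers $q\conc0$ and $q\conc1$. Then $\rho$ selects the string that is not an initial segment of $y$. Thus $\rho$ computes $y$ bit by bit.
\end{proof}

\subsection{Tournaments}

\begin{lemma}\label{champion}
Suppose that $R\in\Gamma$ is a tournament.
\begin{enum-1}
\item If $s$ beats all but countably many reals, then $s\in\NCR$.
\item Suppose that $t\mapsto{<_t}$ is a $\Delta^1_1$ map from reals to binary relations on $\omega$, and that $<_s$ is a well-order. If $s$ beats all but countably many $t$ with ${<_t}\cong{<_s}$, then $s\in\NCR$.
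\end{enum-1}
\end{lemma}
\begin{proof}
The first claim is the special case of the second for a constant map. Suppose that $z$ computes a continuous measure $\mu$. Let $B$ be the set of $u$ such that $<_u$ is a well-order and for $\mu$-almost all $t$, either ${<_t}\not\cong{<_u}$ or $u$ beats $t$. Then $B\in\Gamma(z)$. Since $\mu$ is continuous, $s\in B$.

For $\alpha<\omega_1$, let $X_\alpha$ be the Borel set of $u$ such that $<_u$ has order type $\alpha$. The set $B\cap X_\alpha$ is null. If $\mu(X_\alpha)>0$, this follows from Lemma \ref{fubini} for $\mu$ conditioned on $X_\alpha$. By $\Sigma^1_1$-boundedness, each compact subset of $B$ meets only countably many $X_\alpha$ and is therefore null. Since $B$ is measurable, it is null.
\end{proof}

\section{Certified strategies}\label{section strategies}

In this section and the next, we assume that all games with payoff in $\boldsymbol{\Gamma}$ are determined. We show that a player who wins a $\Gamma$-game has a strategy that wins a tournament. To handle ordinal parameters, we allow ordinals as moves.

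\subsection{Games on ordinals}

\begin{definition}
A \emph{frame} is a pair $(\alpha,P)$, where $\omega\leq\alpha<\omega_1$ and $P=\langle P_\xi\mid\xi<\alpha\rangle$ is a sequence of reals. The \emph{type} $\mathrm{tp}(a)$ of $a\in{}^\omega\alpha$ is the real that records, for all $i,j,k\in\omega$, which of the statements
\[a(i)<a(j),\qquad a(i)=k,\qquad P_{a(i)}(k)=1\]
are true.
\end{definition}

We fix a universal $\Gamma$ set $\Univ\subseteq\omega\times\Cantor$ satisfying the $s$-$m$-$n$ theorem and a $\Gamma$-semiscale $\langle\varphi_n\mid n\in\omega\rangle$ on $\Univ$. We replace $\varphi_n$ by the lexicographically ordered tuple $(\varphi_0,\dots,\varphi_n)$. In a given frame, let
\[A_e=\{a\in{}^\omega\alpha\mid(e,\mathrm{tp}(a))\in\Univ\}.\]
When the index $e$ is understood, we write $a\leq_nb$ for $(e,\mathrm{tp}(a))\leq_{\varphi_n}(e,\mathrm{tp}(b))$, and similarly for $<_n$. Since $\mathrm{tp}$ is continuous, we have the following property.
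\begin{equation}\label{limit}
\text{If $a_k\to a$, and $a_k\in A_e$ and $a_{k+1}\leq_ka_k$ for all large $k$, then $a\in A_e$.}
\end{equation}

For $p\in{}^{2n}\alpha$, let $G(e,p)$ be the game in which I and II alternately extend $p$ by one ordinal below $\alpha$. Player I begins, and he wins if the run is in $A_e$. A bijection between $\alpha$ and $\omega$ turns this into a game with payoff in $\boldsymbol{\Gamma}$, so it is determined. We say that a player \emph{wins a game} if he has a winning strategy.

We will also allow moves consisting of finitely many ordinals. To fit this into the format above, a player announces their number and then plays them one at a time, while the other player's moves are ignored. The first player to violate a rule loses.

\subsection{Best moves}

The following comparison and the next lemma adapt the proof of the third periodicity theorem \cite[6E]{Mo}. We need a form in which both sides of a comparison have a payoff in $\Gamma$.

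\begin{definition}
Suppose that $p\in{}^{2n}\alpha$ and $m<m'<\alpha$. In the \emph{debate} between $m$ and $m'$ at $(e,p)$, two advocates build runs $a\supseteq p\conc m$ and $b\supseteq p\conc m'$. Each round has four steps.
\begin{enum-i}
\item The advocate of $m'$ makes the next move of II in $a$.
\item The advocate of $m$ makes the next move of II in $b$.
\item The advocate of $m'$ makes the next move of I in $b$.
\item The advocate of $m$ makes the next move of I in $a$.
\end{enum-i}
The advocate of $m$ \emph{succeeds} if $a\leq_nb$, and the advocate of $m'$ \emph{succeeds} if $b<_na$. A move is \emph{best} at $(e,p)$ if its advocate has a strategy to succeed against each other move.
\end{definition}

Thus each advocate acts as I in his own run and as II in the other one. At most one advocate succeeds, and if he does, his own run is in $A_e$. If an advocate fails although his own run is in $A_e$, then the other one succeeds.

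\begin{lemma}\label{best}
Suppose that $p\in{}^{2n}\alpha$ and that I wins $G(e,p)$.
\begin{enum-1}
\item There is a best move $m$ at $(e,p)$, and I wins $G(e,p\conc m\conc\xi)$ for all $\xi<\alpha$.
\item If $a\supseteq p$ and $a(2k)$ is best at $(e,a\res2k)$ for all $k\geq n$, then $a\in A_e$.
\end{enum-1}
\end{lemma}
\begin{proof}
Fix a winning strategy $\rho$ for I in $G(e,p)$.

(1) Suppose that there is no best move. Let $m_0$ be the first move of $\rho$. Given $m_k$, determinacy yields some $m_{k+1}\neq m_k$ and a strategy $\rho_k$ for the advocate of $m_{k+1}$ that prevents the advocate of $m_k$ from succeeding. Since there is no infinite descending sequence of ordinals, $m_{k+1}>m_k$ holds for infinitely many $k$.

We build runs $a_k\supseteq p\conc m_k$ simultaneously, one round at a time. The moves of I in $a_0$ are given by $\rho$. The strategy $\rho_k$ gives the moves of II in $a_k$ and the moves of I in $a_{k+1}$. To see that this is well defined, consider one round. If $m_{k+1}>m_k$, then $\rho_k$ makes the move of II in $a_k$ without any input from this round. Otherwise it needs only the move of II in $a_{k+1}$. As the first case occurs infinitely often, all moves of II are determined. The moves of I are then determined by induction on $k$.

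We have $a_0\in A_e$. By induction, $a_k\in A_e$ and $a_{k+1}\leq_na_k$ for all $k$, and the inequality is strict whenever $m_{k+1}>m_k$. This gives an infinite descending sequence of ordinals, a contradiction.

Now suppose that $m$ is best. A successful strategy for its advocate in any debate keeps his own run in $A_e$. By letting the other advocate play $0$ whenever he acts as I, we obtain a winning strategy for I from $p\conc m$.

(2) We build runs $a_k$ for $k\geq n$, where I follows $\rho$ in $a_n$. At the beginning of step $k$, the runs $a_n,\dots,a_k$ are defined up to length $2k+1$ and $a_k\res2k=a\res2k$. Let $\rho_k$ be a successful strategy for the advocate of $a(2k)$ against $a_k(2k)$ at $(e,a\res2k)$. His own run will be $a_{k+1}$ and the other run will be $a_k$. If the two moves are equal, let $\rho_k$ simply copy moves between these runs.

Put $a_{k+1}\res(2k+2)=a\res(2k+2)$. Then $\rho_k,\dots,\rho_n$ successively determine the moves $a_k(2k+1),\dots,a_n(2k+1)$ of II. After this, $\rho,\rho_n,\dots,\rho_k$ successively determine the moves $a_n(2k+2),\dots,a_{k+1}(2k+2)$ of I. This completes step $k$.

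We have $a_n\in A_e$, and by induction $a_{k+1}\leq_ka_k$ for all $k\geq n$. Since $a_k\to a$, the claim follows from \eqref{limit}.
\end{proof}

\subsection{Systems}

A debate is again a game with payoff in $\Gamma$. More precisely, the $s$-$m$-$n$ theorem yields a computable function $h$ with the following property in every frame. If $p\in{}^{2n}\alpha$ and $m\neq m'$, then $G(h(e,n),p\conc m\conc m')$ is the debate between $m$ and $m'$ at $(e,p)$. Here I is the advocate of $m$, and he wins if he succeeds. His first move is ignored if $m<m'$. This is possible because the order of $m,m'$ and the types of both runs of the debate can be read off from the type of the whole run. If $m=m'$, we let I win all runs.

We now allow II to challenge any move of I.

\begin{definition}
The game $G^+(e)$ is played like $G(e,\emptyset)$, except that II may mark any of his moves as a \emph{challenge}. The \emph{current index} is initially $e$. It changes from $e'$ to $h(e',n)$ when the move $a(2n+1)$ is a challenge.
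\begin{enum-a}
\item A \emph{system} on $\alpha$ is a strategy for I in this game, i.e.\ a function $\tau\colon{}^{<\omega}(2\times\alpha)\to\alpha$ defined on finite sequences of moves of II.
\item A system is \emph{sound} for $e$ in the frame $(\alpha,P)$ if each run that follows it and has only finitely many challenges is in $A_{e'}$, where $e'$ is the final index.
\end{enum-a}
\end{definition}

When II makes no challenges, a sound system is a winning strategy in $G(e,\emptyset)$.

Any two distinct systems $\tau,\tau'$ on $\alpha$ can be played against each other as follows. Let $u$ be least, first by length and then lexicographically, such that $m=\tau(u)$ and $m'=\tau'(u)$ differ. After the moves $u$ of II, both systems have reached the same position $p$ with the same current index $e'$. We challenge $\tau$ with $m'$ and $\tau'$ with $m$. Now they are the two advocates in the debate between $m$ and $m'$ at $(e',p)$. We let them play this debate by passing the moves of each to the other, without further challenges. We say that $\tau$ \emph{defeats} $\tau'$ if the advocate of $m$ succeeds.

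\begin{lemma}\label{systems}
Fix a frame $(\alpha,P)$ and an index $e$.
\begin{enum-1}
\item If I wins $G(e,\emptyset)$, then there is a sound system.
\item Two systems cannot defeat each other, and a sound system defeats every other system. Hence there is at most one sound system.
\item Suppose that $P,\tau,\tau'$ are transferred to $\omega$ along a well-order $w$ of type $\alpha$. Then the statement that $\tau$ defeats $\tau'$ is expressed by a fixed $\Gamma$ relation in $e,w,P,\tau,\tau'$.
\item Suppose that $\tau$ is sound and that $\omega\subseteq H\subseteq\alpha$ is closed under $\tau$. Restrict $P$ and $\tau$ to $H$ and collapse $H$ to an ordinal. The resulting system is sound for $e$ in the resulting frame.
\end{enum-1}
Only (1) uses determinacy.
\end{lemma}
\begin{proof}
(1) Let I always play a best move at $(e',p)$, where $e'$ is the current index and $p$ the current position. By induction, I wins every game $G(e',p)$ that is reached. After an ordinary move of II, this follows from Lemma \ref{best}(1). After a challenge, it follows from the definition of a best move. The system is sound by Lemma \ref{best}(2), applied after the last challenge.

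(2) Both orders of the pair $\tau,\tau'$ lead to the same run of the same debate, and at most one advocate succeeds. The corresponding run of $G^+(e)$ for $\tau$ has finitely many challenges. If $\tau$ is sound, then the advocate of $m$ therefore succeeds.

(3) The sequence $u$, the index $e'$ and the types of the two runs of the debate are arithmetical in the given data. Success is a $\Gamma$ relation in these.

(4) The inverse of the collapse maps each run following the collapsed system to a run following $\tau$ with the same type and the same challenges.
\end{proof}

\subsection{Reals definable from ordinals}\label{subsection ordinals}

To apply Lemma \ref{champion}, we need to code systems by reals in a canonical way. We use their first-order theories.

An \emph{annotated order} is a countable linear order $(X,<)$ together with a subset $S$ of $\HF(X)$, the hereditarily finite sets with urelements in $X$ (see \cite{Ba}). For example, $S$ can be the graph of a system. Its \emph{theory} is that of $(\HF(X),\in,<,S)$. A \emph{code} is the theory of an annotated order in which every element is definable. A code computes a copy of its annotated order, namely its term model. It follows that the set of codes is arithmetical and that codes correspond bijectively to the isomorphism types of these annotated orders.

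If $X$ is well-ordered, then $\HF(X)$ has a definable well-order. The definable elements then form an elementary substructure $\HF(H)$, and we call $H$ the \emph{definable hull}. In this case the theory is a code, namely the code of the restriction to $H$.

\begin{definition}\label{Q}
A real $x$ is \emph{definable by $\Gamma$-games from a countable ordinal} if there are $A\in\Gamma$ and an infinite $\alpha<\omega_1$ such that for all well-orders $w$ of $\omega$ of type $\alpha$, all $n\in\omega$ and all $i<2$,
\[x(n)=i\iff\text{I wins the game on $\omega$ with payoff }A_{n,i,w}.\]
We write $Q(\Gamma)$ for the set of these reals.
\end{definition}

Finitely many ordinals $\alpha_0,\dots,\alpha_k$ may be used in place of one. Indeed, codes for them are uniformly hyperarithmetic in any well-order of $\omega$ of type $\omega^{\alpha_0+\dots+\alpha_k}+\dots+\omega^{\alpha_0}$.

\begin{thm}\label{lower bound}
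$Q(\Gamma)\subseteq\I$.
\end{thm}
\begin{proof}
Suppose that $A$ and $\alpha$ witness $x\in Q(\Gamma)$. We work in the frame on $\alpha$ in which all $P_\xi$ are zero. In the game $G_{n,i}$, the players take turns in properly extending a finite injective sequence of ordinals below $\alpha$. With each extension they also play a natural number. This produces $f\in{}^\omega\alpha$ and $v\in{}^\omega\omega$. Let $w_f=\{(j,k)\mid f(j)<f(k)\}$. Player I wins if $v\in A_{n,i,w_f}$. This is a $\Gamma$ condition on the type of the run.

The following argument is one direction of Kechris' game formula \cite{Ke78}.

\begin{claim}
I wins $G_{n,i}$ if and only if $x(n)=i$.
\end{claim}
\begin{proof}
Suppose that one of the players has a winning strategy $\rho$. We choose a bijection $f\colon\omega\to\alpha$ that extends the first move of $\rho$, if $\rho$ is a strategy for I, and that has the following property. Take any $j\in\omega$ and any position following $\rho$ in which the opponent is to move and the current sequence is an initial segment of $f$. Then the opponent has a move with number $j$ such that the sequence is still an initial segment of $f$ after the reply of $\rho$. These are countably many dense requirements on $f$, so $f$ exists.

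The same player now wins the game with payoff $A_{n,i,w_f}$, by supplying such ordinal moves for the opponent and following $\rho$. Since $w_f$ has type $\alpha$, this player is I if and only if $x(n)=i$. The claim follows because $G_{n,i}$ is determined.
\end{proof}

Let $G(e,\emptyset)$ be the game in which II picks $n$, then I picks $i$, and then $G_{n,i}$ is played. By the claim, I wins this game, and every winning strategy answers $n$ with $x(n)$. Let $\tau$ be the sound system for $e$ and let $s$ be the theory of $(\alpha,<,\tau)$. Then $s$ computes $x$. By Lemma \ref{systems}(4) for the definable hull, $s$ is the code of a sound system.

If $t$ is the code of a system on an infinite linear order, let $<_t$ be the copy of this order on $\omega$ computed by $t$. Otherwise let $<_t$ be empty. Say that $t$ beats $t'$ if $<_t$ and $<_{t'}$ are isomorphic well-orders of $\omega$ and, after identifying them, the system of $t$ defeats that of $t'$. The isomorphism is uniformly hyperarithmetic, so this is a tournament in $\Gamma$ by Lemma \ref{systems}. Distinct codes with isomorphic well-orders give distinct systems. Hence $s$ beats every $t\neq s$ with ${<_t}\cong{<_s}$, and $s\in\NCR$ by Lemma \ref{champion}(2).
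\end{proof}

\section{Master codes}\label{section codes}

We now show that certified strategies account for all of $\NCR$. We first define a game in which every winning strategy singles out a new element of $\NCR$, and then iterate.

\subsection{The naming game}

The \emph{naming game} in a frame $(\alpha,P)$ is played as follows. The $k$th move $m$ of I is read as the bit $y(k)=\min(m,1)$. The moves $2$ and $3$ of II are called \emph{resets}, and they carry the bits $0$ and $1$, respectively. Any other move $\xi$ of II carries the bit $\min(\xi,1)$.

If there are infinitely many resets, let $z$ be the sequence of bits carried by the resets. Otherwise, let $z$ be the sequence of bits carried by the moves of II after the last reset, or by all his moves if there is no reset. Player I wins if $\N(z,y)$ holds and $y\neq P_\xi$ for every infinite ordinal $\xi$ played by II. This is the game $G(e_*,\emptyset)$ for an index $e_*$ that does not depend on the frame.

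\begin{definition}
Suppose that $\rho$ is a strategy for I. A finite sequence $u$ of moves of II is \emph{stable} if it is empty or ends in a reset, and $\rho$ produces the same real $y$ against all continuations of $u$ without further resets. The real \emph{named} by $\rho$ is this real $y$ for the least stable $u$, ordered first by length and then lexicographically. If there is no stable sequence, $\rho$ names the zero sequence.
\end{definition}

The named real is uniformly definable in $(\HF(\alpha),\in,<,\rho)$. The real named by a system is the one named by its restriction to moves without challenges.

\begin{lemma}\label{naming}
Let $B=\NCR\setminus\{P_\xi\mid\omega\leq\xi<\alpha\}$. If $B$ is nonempty, then I wins the naming game. Conversely, every winning strategy for I names an element of $B$.
\end{lemma}
\begin{proof}
Player I wins by playing any fixed $y\in B$. Conversely, suppose that $\rho$ is a winning strategy, and that $u$ is stable with associated real $y$. After $u$, player II can play any real $z$ without resets, so $\N(z,y)$ holds for all $z$. He can also play any infinite $\xi<\alpha$, so $y\neq P_\xi$. Hence $y\in B$.

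It remains to show that there is a stable sequence. Suppose not. We transfer $\rho$ to $\omega$ along a bijection and choose a real $z$ that computes the result. If $u$ is empty or ends in a reset, then it has finite continuations $u^0,u^1$ without further resets to which $\rho$ responds with incompatible initial segments of $y$. Such a pair can be found by a search computable from $z$. For binary strings $r$, define
\[u_\emptyset=\emptyset,\qquad u_{r\conc i}=(u_r)^i\conc\langle2+z(|r|)\rangle.\]
For $r\in\Cantor$, let $F(r)$ be the real produced by $\rho$ against $\bigcup_ku_{r\res k}$. Then $F$ is injective and computable from $z$. Each of these runs has infinitely many resets, and they spell out $z$. Since $\rho$ is winning, $\N(z,F(r))$ holds for all $r$. This contradicts Lemma \ref{test}(2).
\end{proof}

\subsection{Towers}

\begin{definition}
A \emph{tower} is a countable linear order with an initial segment of type $\omega$, together with a system $\tau_\gamma$ on the set of predecessors of $\gamma$ for each $\gamma$ outside this segment. We view towers as annotated orders.

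Suppose that a tower is well-ordered, and identify its domain with an ordinal. Let $y_\gamma$ be the real named by $\tau_\gamma$. The \emph{frame at level $\gamma$} is $(\gamma,P)$, where $P_\xi=y_\xi$ for $\omega\leq\xi<\gamma$ and $P_\xi$ is zero for $\xi<\omega$. The tower is \emph{sound} if each $\tau_\gamma$ is sound for $e_*$ in the frame at level $\gamma$.
\end{definition}

Suppose that two well-ordered towers differ at a common level, and let $\gamma$ be the first such level. Then they have the same frame at level $\gamma$. We say that one tower \emph{defeats} the other if its system at level $\gamma$ defeats the other one for $e_*$ in this frame. By Lemma \ref{systems}(2), a sound tower defeats every well-ordered tower from which it differs at a common level. In particular, there is at most one sound tower on each ordinal. This does not use determinacy.

\begin{lemma}\label{tower}
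There is a sound tower $T$ on a countable ordinal $\theta$ such that $\langle y_\gamma\mid\omega\leq\gamma<\theta\rangle$ enumerates $\NCR$ without repetitions. Every sound tower is an initial segment of $T$.
\end{lemma}
\begin{proof}
By Lemma \ref{naming}, the reals named in a sound tower are distinct elements of $\NCR$. If they do not exhaust $\NCR$, then the tower can be extended by one level, by Lemmas \ref{naming} and \ref{systems}(1). We take unions at limits. Since $\NCR$ is countable by Lemma \ref{splitting}, the construction ends at a countable stage.
\end{proof}

For $\omega\leq\beta<\theta$, let $T_\beta$ be the restriction of $T$ to $\beta+1$. We call its theory $s_\beta$ the $\beta$th \emph{master code}. It computes $y_\beta$.

\begin{lemma}\label{master codes}
Each $s_\beta$ is the code of $T_\beta$. There is a tournament in $\Gamma$ in which each $s_\beta$ beats all but countably many reals. In particular, $s_\beta\in\NCR$.
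\end{lemma}
\begin{proof}
Let $H$ be the definable hull of $T_\beta$. It contains $\omega\cup\{\beta\}$, and $H\cap\gamma$ is closed under $\tau_\gamma$ for each infinite $\gamma\in H$. We collapse $H$ to obtain a tower. By elementarity, its system at the image of $\gamma$ names $y_\gamma$. Hence its frames are the collapses of the restricted frames of $T_\beta$, and it is sound by Lemma \ref{systems}(4). So it equals $T_{\bar\beta}$ for some $\bar\beta$ with $y_{\bar\beta}=y_\beta$. Thus $\bar\beta=\beta$, which proves the first claim.

Suppose that $s$ is the code of a well-ordered tower and $t$ is the code of a tower. Their \emph{common part} is the longest initial segment of the order of $s$ that is isomorphic to an initial segment of the order of $t$. We identify these two segments. The common part and the isomorphism are uniformly hyperarithmetic in $s\oplus t$. Say that $s$ beats $t$ if $s$ is the code of a well-ordered tower and one of the following holds.
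\begin{enum-i}
\item $t$ is not the code of a tower.
\item The common part is a proper initial segment of both orders.
\item The towers differ on the common part, and there the tower of $s$ defeats that of $t$.
\item The towers agree on the common part, which exhausts the order of $s$ but not that of $t$.
\end{enum-i}
This relation is in $\Gamma$ by Lemma \ref{systems}(3). If $s$ and $t$ both code well-ordered towers, then (i) and (ii) fail. It follows from Lemma \ref{systems}(2) that the relation is asymmetric.

Since $T_\beta$ is sound, $s_\beta$ beats $t$ unless $t$ is the code of an initial segment of $T_\beta$. There are only countably many such $t$. The last claim follows from Lemma \ref{champion}(1).
\end{proof}

\subsection{The characterization}

The next lemma shows that $T$ can be used as a free parameter in Definition \ref{Q}.

\begin{lemma}\label{oracle}
Suppose that $x$ is a real, $A\in\Gamma$ and $\vec\alpha$ is a finite sequence of infinite countable ordinals. Suppose that for all copies $c$ of $T$ with domain $\omega$, all well-orders $\vec w$ of $\omega$ of types $\vec\alpha$ and all $n,i$, we have $x(n)=i$ if and only if I wins the game with payoff $A_{n,i,c,\vec w}$. Then $x\in Q(\Gamma)$.
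\end{lemma}
\begin{proof}
We use a well-order $w$ of type $\theta$ as an additional parameter. Let $c$ be the unique copy of $T$ on $(\omega,w)$. In the new game, I and II play reals $d$ and $d'$ bit by bit, alongside a run $v$ of the old game. Player I wins if the following hold.
\begin{enum-i}
\item $d$ is a tower on $(\omega,w)$ and $v\in A_{n,i,d,\vec w}$.
\item If $d'$ is a tower on $(\omega,w)$ other than $d$, then $d$ defeats $d'$.
\end{enum-i}
This payoff is in $\Gamma$. If $x(n)=i$, then I wins by playing $d=c$ and following his winning strategy for $A_{n,i,c,\vec w}$. Conversely, take any winning strategy for I and let II play $d'=c$. Since no tower defeats $c$, the strategy always produces $d=c$. It therefore wins the game with payoff $A_{n,i,c,\vec w}$, so $x(n)=i$.
\end{proof}

\begin{thm}\label{main}
Suppose that $\Gamma$ is suitable and all games with payoff in $\boldsymbol{\Gamma}$ are determined. Then $\I$ is countable, and the following are equivalent for a real $x$.
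\begin{enum-a}
\item $x\in\I$.
\item $x$ is Turing computable from a real that beats all but countably many reals in some tournament in $\Gamma$.
\item $x\in Q(\Gamma)$.
\item $x\in L[T]$.
\end{enum-a}
\end{thm}
\begin{proof}
Countability follows from Lemma \ref{splitting}. If $x\in\I$, then $x$ is computable from some $y_\beta$ by Lemma \ref{tower}, and hence from $s_\beta$. So (a) implies (d), and it implies (b) by Lemma \ref{master codes}. Moreover, (b) implies (a) by Lemma \ref{champion}(1), and (c) implies (a) by Theorem \ref{lower bound}.

Finally, suppose that $x\in L[T]$. Since $T$ is hereditarily countable, $x$ is the $\nu$th real of $L_\delta[T]$ for some countable $\nu$ and $\delta$. Thus $x$ is uniformly hyperarithmetic in any copy of $T$ together with codes for $\nu$ and $\delta$. Hence $x\in Q(\Gamma)$ by Lemma \ref{oracle}.
\end{proof}

\begin{corollary}\label{closure}
If $z\in\I$, then $Q(\Gamma(z))\subseteq\I$.
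\end{corollary}
\begin{proof}
The real $z$ is computable from some $y_\beta$. So it is uniformly hyperarithmetic in any copy of $T$ and any code for $\beta$. Now apply Lemma \ref{oracle} and Theorem \ref{main}.
\end{proof}

Let $\Gamma_n=\Pi^1_n$ for odd $n$ and $\Gamma_n=\Sigma^1_n$ for even $n$. Under projective determinacy, the game quantifier turns $\Gamma_n$ into $\Gamma_{n+1}$ \cite[6D]{Mo}. We obtain the following.

\begin{corollary}\label{projective}
Assume projective determinacy and let $n\geq1$. A real is Turing computable from a never continuously $\Gamma_n$-random real if and only if it is $\Delta^1_{n+1}$ in a countable ordinal.
\end{corollary}

By results of Steel and Woodin \cite{St95}, these are the reals of $M_{n-1}$, where $M_0=L$. The cases $n=1$ and $n=2$ are those studied in \cite{CY} and \cite{YZ}.

\section{Infinite time Turing machines and large cardinals}\label{section ITTM}

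In this section, $\Gamma$ is the class of ITTM-semidecidable sets. The relation $\N$, the set $\Univ$ and the comparisons of norms are given by fixed programs, and Lemma \ref{ITTM suitable} holds in $\ZFC$. Membership in $\NCR$, soundness of a tower and being a winning strategy in a semidecidable game are therefore $\Pi^1_2$ properties. We will apply Shoenfield absoluteness to them.

\subsection{Sharps and measurable cardinals}

The following result needs no determinacy.

\begin{thm}\label{sharp}
If $0^\sharp$ exists, then $0^\sharp\in\NCR$.
\end{thm}
\begin{proof}
By a \emph{blueprint} we mean a complete consistent theory of a sequence of indiscernible ordinals that extends $\ZFC+V{=}L$ and contains the unboundedness and remarkability conditions (see \cite[Section 9]{Ka}). This is an arithmetical notion. For a limit ordinal $\eta$, let $\mathcal{M}(s,\eta)$ be the model of a blueprint $s$ generated by indiscernibles of order type $\eta$. The indiscernibles are closed and unbounded in its ordinals. For limits $\eta'<\eta$, the ordinals of $\mathcal{M}(s,\eta')$ form an initial segment of those of $\mathcal{M}(s,\eta)$.

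Say that $s$ beats $t$ if $s\neq t$, $s$ is a blueprint and $\mathcal{M}(s,\omega_1^{s\oplus t})$ is well-founded. This is ITTM-decidable, and $0^\sharp$ beats every other real. By Lemma \ref{champion}(1), it suffices to show that the relation is asymmetric.

Suppose that $s$ and $t$ beat each other and let $\eta=\omega_1^{s\oplus t}$. For limits $\eta'<\eta$, the model $\mathcal{M}(s,\eta')$ is a well-founded element of the admissible set $L_\eta[s,t]$, so its collapse is in this set as well. Hence $\mathcal{M}(s,\eta)\cong L_\eta$, and its indiscernibles form a closed unbounded subset of $\eta$ that is $\Delta_1$ over $L_\eta[s,t]$. The same holds for $t$. By admissibility, the two sets of indiscernibles have infinite intersection. Thus $s=t$, a contradiction.
\end{proof}

For the rest of this section, we assume that there is a Woodin cardinal with a measurable cardinal above it. Then all $\boldsymbol{\Pi}^1_2$ games are determined \cite{MS}, so Theorem \ref{main} applies. We fix normal measures $\mathcal{U}_1,\mathcal{U}_2,\dots$ on an increasing sequence of cardinals below the Woodin cardinal. For a real $x$, let $W_n(x)=L[x,\mathcal{U}_1,\dots,\mathcal{U}_n]$.

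\begin{lemma}\label{measurables}
If $x\in\I$ and $n\geq1$, then every real in $W_n(x)$ is in $\I$.
\end{lemma}
\begin{proof}
An \emph{$n$-model} is a countable transitive model of $\ZFC$ of the form $L_\nu[x,D_1,\dots,D_n]$ in which $D_1,\dots,D_n$ are normal measures on increasing cardinals. Suppose that $y\in W_n(x)$ is a real. We collapse a countable elementary substructure of an inaccessible level of $W_n(x)$ above the measures. This gives an $n$-model $M_*$ that contains $y$ and has only well-founded iterates. Let $y$ be the $\alpha$th real in its canonical well-order.

For reals $c,c'$, let $\eta_1<\eta_2<\cdots$ list the ordinals $\eta>\omega$ such that $L_\eta[c,c']$ is admissible. Suppose that $M$ is an $n$-model coded by $c$ or $c'$. Let $M^0=M$, and for $1\leq j\leq n$ obtain $M^j$ from $M^{j-1}$ by iterating the $j$th measure $\eta_j$ times. We say that $M$ \emph{passes} for $\{c,c'\}$ if all models in this iteration are well-founded.

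Suppose that $M$ passes. By induction on $j$, we have $M^{j-1}\in L_{\eta_j}[c,c']$. Indeed, given this, the first $\eta_j$ iterates of $M^{j-1}$ are defined by a $\Sigma_1$-recursion in $L_{\eta_j}[c,c']$. Their direct limit is well-founded, so its collapse $M^j$ lies in the next admissible set. In particular, passing is a $\Sigma_1$ property over $L_{\lambda^{c\oplus c'}}[c,c']$, and hence semidecidable. The following is Kunen's argument \cite{Ku}, with admissible ordinals in place of regular cardinals.

\begin{claim}\label{kunen}
Suppose that $c,c'$ code $n$-models $M,M'$ that both pass for $\{c,c'\}$. If both models have an $\alpha$th real, then it is the same real.
\end{claim}
\begin{proof}
The critical points in the $j$th stage of the iteration of $M$ form a closed unbounded set $C_j\subseteq\eta_j$ that is $\Delta_1$ over $L_{\eta_j}[c,c']$. So the $j$th measurable cardinal of $M^j$ is $\eta_j$. A subset of $\eta_j$ in $M^j$ has measure one if and only if it contains a tail of $C_j$. Later stages change neither these subsets nor this measure.

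Define $C'_j$ in the same way for $M'$. By admissibility, $C_j\cap C'_j$ is unbounded in $\eta_j$. Let $F_j$ be the filter generated by its tails. Then both final models are levels of the hierarchy $L[x,F_1,\dots,F_n]$, so their canonical well-orders are compatible. The iteration maps fix the canonical enumerations of the reals, and the claim follows.
\end{proof}

Given $k,i$ and a code for $\alpha$, let I and II play reals $c$ and $c'$. Player I wins if $c$ codes an $n$-model that passes for $\{c,c'\}$ and has an $\alpha$th real with value $i$ at $k$. This payoff is semidecidable in $x$. If $y(k)=i$, then I wins by playing a code for $M_*$. Otherwise II wins by doing so, by Claim \ref{kunen}. Hence $y\in Q(\Gamma(x))$, and $y\in\I$ by Corollary \ref{closure}.
\end{proof}

\subsection{Determinacy in the inner model}

\begin{thm}\label{determinacy}
In $L[T]$, every game whose payoff is ITTM-decidable in a real is determined, but the splitting game is not determined.
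\end{thm}
\begin{proof}
Suppose that $z\in L[T]$ and that, in $L[T]$, a program with oracle $z$ halts on all inputs. By Shoenfield absoluteness, it does so in $V$. Then both players have a payoff in $\Gamma(z)$, and one of them wins in $V$. After inserting a dummy move if necessary, we can assume that this is I. We write the game as $G(e,\emptyset)$ in a frame on $\omega$ with all $P_\xi=z$, and let $\tau$ be the sound system.

Given $u$ and $m$, let both players play reals. Player I wins if his real is a system with value $m$ at $u$, and it defeats the real of II whenever that is a different system. By Lemma \ref{systems}(2), I wins this game if and only if $\tau(u)=m$. Hence the graph of $\tau$ is in $Q(\Gamma(z))$. So $\tau\in L[T]$ by Corollary \ref{closure} and Theorem \ref{main}, and it yields a winning strategy there.

A winning strategy for the splitting game in $L[T]$ would also be winning in $V$. By Lemma \ref{splitting}, it would be a strategy for the chooser and would compute every real in $\I$. But $\I$ is the set of reals of $L[T]$, which includes the Turing jump of this strategy.
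\end{proof}

\begin{corollary}\label{strong}
$\I$ is closed under sharps and contains all reals of some inner model with a strong cardinal.
\end{corollary}
\begin{proof}
Since $x^\sharp\in W_1(x)$, the first claim follows from Lemma \ref{measurables}. For the second, Welch \cite[Theorem A]{We11} proved that determinacy for the class $\boldsymbol{\Pi}^1_1$-$\mathrm{IND}$ implies that there is an inner model with a strong cardinal. The sets in this class are defined by inductions on $\omega$ with $\Pi^1_1$ operators in real parameters. An ITTM can run such an induction and recognize its closure stage, so these sets are decidable in a real. By Theorem \ref{determinacy}, Welch's theorem applies in $L[T]$.
\end{proof}

\subsection{The reals of a mouse}\label{subsection mouse}

We use the following results from inner model theory.

\begin{fact}\label{M1}(Steel \cite{St95})
\begin{enum-1}
\item $M_1$ contains every $\Delta^1_3$ real.
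\item There is a $\Pi^1_2$ property of codes for countable $1$-small premice, called $\Pi^1_2$-iterability, that provably follows from iterability and satisfies the following. Suppose that $\mathcal{N}$ is sound, projects to $\omega$ and is $\Pi^1_2$-iterable, and that $\mathcal{N}'$ is a level of $M_1$ that projects to $\omega$. Then one of $\mathcal{N},\mathcal{N}'$ is an initial segment of the other.
\end{enum-1}
\end{fact}

\begin{fact}\label{woodin}(Woodin, see \cite{Ne})
If $\delta$ is a Woodin cardinal, then $\Col(\omega,\delta)$ forces that all lightface $\Delta^1_2$ games are determined.
\end{fact}

\begin{fact}\label{correctness}(Steel \cite[Theorem 7.9]{St96}, see also \cite{Sch})
Suppose that there are two measurable cardinals and no inner model with a Woodin cardinal. Let $K$ be the core model, constructed up to the larger measurable cardinal, and let $g$ be $\Col(\omega,\omega_1^K)$-generic. Then every $\Sigma^1_3$-statement with parameters in $K[g]$ that holds in $V[g]$ also holds in $K[g]$.
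\end{fact}

Fact \ref{correctness} is Steel's theorem relativized to a real coding $g$ and $K|\omega_1^K$. It includes the standard observation that $K[g]$ has the same reals as the core model of $V[g]$ over this real.

\begin{thm}\label{mouse}
There is some $\gamma<\omega_1^{M_1}$ such that $\I$ is the set of reals of $M_1|\gamma$. Every element of $\I$ is $\Delta^1_3$.
\end{thm}
\begin{proof}
The chooser wins the splitting game, and his payoff is $\Sigma^1_2$. By the third periodicity theorem \cite[6E]{Mo}, he has a $\Delta^1_3$ winning strategy. It computes every element of $\I$ by Lemma \ref{splitting}, which proves the second claim. Its Turing jump $r$ is an element of $M_1\setminus\I$.

Fix $\beta$ with $\omega\leq\beta<\theta$ and let $W=W_2(s_\beta)$. By Lemma \ref{measurables}, all reals of $W$ are in $\I$. The inclusion is proper, because the sharp of $W$ is a real in $W_3(s_\beta)\setminus W$.

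\begin{claim}
$W$ has no inner model with a Woodin cardinal.
\end{claim}
\begin{proof}
Suppose that $\delta$ is Woodin in an inner model $Z\subseteq W$, and let $g$ be $\Col(\omega,\delta)$-generic over $V$. By Fact \ref{woodin} and Lemma \ref{splitting}, the chooser has a winning strategy for the splitting game in $Z[g]$. By Shoenfield absoluteness, it is winning in $V[g]$, and each element of $\NCR^V$ remains in $\NCR$ there. So Lemma \ref{splitting} gives $\I\subseteq Z[g]\cap V=Z\subseteq W$, a contradiction.
\end{proof}

Thus Fact \ref{correctness} applies in $W$. Let $K$ be the core model of $W$.

\begin{claim}
$s_\beta\in K$.
\end{claim}
\begin{proof}
We show that $s_\xi\in K$ for $\omega\leq\xi\leq\beta$ by induction on $\xi$. Each $s_\eta$ computes a well-order of type $\eta+1$, so the inductive hypothesis gives $\xi\leq\omega_1^K$. Let $g$ be $\Col(\omega,\omega_1^K)$-generic over $W$, and choose a well-order $w\in K[g]$ of $\omega$ of type $\xi+1$.

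By Lemma \ref{master codes}, $T_\xi$ and $s_\xi$ are in $W$. The tower $T_\xi$ is sound in $W$ and in $W[g]$ by absoluteness. So $W[g]$ satisfies the $\Sigma^1_3$-statement that there is a sound tower on $(\omega,w)$. By Fact \ref{correctness}, there is such a tower in $K[g]$, and it remains sound in $W[g]$. Sound towers are unique, provably in $\ZFC$, so it is a copy of $T_\xi$. Hence $s_\xi\in K[g]\cap W=K$.
\end{proof}

Let $\mathcal{N}$ be a level of $K$ that contains $s_\beta$ and projects to $\omega$. It has a code in $W$, and hence in $\I$. It is $\Pi^1_2$-iterable in $W$, and hence in $V$. Suppose that $\mathcal{N}$ is not an initial segment of $M_1$. Then by Fact \ref{M1}(2), it extends all levels of $M_1$ that project to $\omega$, and therefore contains $r$. This is impossible, since $r\notin\I$.

We have shown that each $s_\beta$ lies in an initial segment of $M_1$ with a code in $\I$. Let $M_1|\gamma$ be the union of all initial segments with such codes. Its reals are in $\I$, since $\I$ is the set of reals of $L[T]$. Conversely, each element of $\I$ is computable from some $s_\beta$ and so lies in $M_1|\gamma$. Finally, $\gamma<\omega_1^{M_1}$ because $r\notin M_1|\gamma$.
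\end{proof}

\section{Questions}

The questions in this section refer to ITTM-randomness. Theorems \ref{determinacy} and \ref{mouse} place $\I$ between decidable and semidecidable determinacy, and they suggest that the next mouse plays the role of $0^\sharp$.

\begin{question}
Which large cardinal property characterizes the least level of $M_1$ without a code in $\I$? Is the existence of a mouse with this property equivalent to the determinacy of all ITTM-semidecidable games?
\end{question}

We used determinacy to obtain best moves and to show that $\NCR$ is countable. In $L$, the set $\NCR$ is uncountable, since it contains the largest thin $\Pi^1_1$ set.

\begin{question}
Suppose that $0^\sharp$ does not exist. Is every element of $\NCR$ constructible?
\end{question}

The null sets in Lemma \ref{champion} are in general only semidecidable. Our proofs therefore leave open the case of the decidable randomness notion of \cite{CS}.

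\begin{question}
Do the reals that are not ITTM-decidable random for any continuous measure generate a smaller ideal than $\I$?
\end{question}

\end{document}
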